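# Observational equivalence of causal structures is coNP-hard, and the Henson–Lal–Pusey conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is coNP-hard to decide whether two causal structures with latent variables realize the same observed distributions. So, unless P = NP, the Verma–Pearl criterion has no efficiently checkable extension to latent variables. It is NP-hard to decide whether a structure imposes inequality constraints, and whether it has a quantum–classical gap. The main tool is a new way to sample an arbitrary distribution exactly, in a structure where no variable can be generated first. It also disproves the Henson–Lal–Pusey conjecture and shows that the known equivalence rules are incomplete. Two further examples show that neither binary variables nor supports suffice to detect inequivalence. The first disproves a conjecture of Ansanelli, Wolfe and Spekkens.

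## 1. Introduction

### The problem

A *causal structure* $G$ consists of a directed acyclic graph (DAG) on a set $V$ of visible vertices, together with a list of subsets of $V$. Each listed set carries a latent variable, which is seen by its members. A *face* is a subset of a listed set, or any set of size at most one. These are the mDAGs of Evans [1], who showed that every DAG with latent variables reduces to this form by latent projection.

The structure *realizes* a distribution $P$ on finite alphabets if $P$ is the law of $(X_v)_{v\in V}$, where each $X_v$ is a function of its visible parents, the latents it sees, and private noise. Latents and noises are mutually independent and otherwise unrestricted.

- One structure *dominates* another if it realizes every distribution that the other does.
- Two structures are *observationally equivalent* if each dominates the other.
- A structure is *saturated* if it realizes every distribution on all finite alphabets.

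In a *quantum* realization [2], each latent distributes a quantum state among the vertices that see it. Each vertex performs a measurement that may depend on its visible parents. A structure has a *quantum–classical gap* if some distribution has a quantum realization but no classical one.

Observational equivalence determines what can be learned about causal structure without experiments. Characterizing it is a basic open problem [3, 4, 5].

### Previous results

Without latents, equivalence has the polynomial-time criterion of Verma and Pearl [6], and equivalent DAGs are joined by short sequences of edge reversals [7]. With latents, equality of the implied conditional independences is decidable in polynomial time [8], but this relation is coarser than observational equivalence.

*Interventional* equivalence was characterized by Ansanelli, Wolfe and Spekkens [9]. Carey, Ansanelli, Wolfe and Evans [5] extended the characterization to selection bias, using a polynomial-time projection onto graphs called smDGs. Observational equivalence is the first open problem they list.

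For observational equivalence, the strongest known sufficient rules are structural dominance, the edge-adding rule of [2], and facet merging [1, 4]. They suffice for three visible variables, while the classification for four is incomplete [4]. Inequivalence is proved mainly by separation criteria and by comparing realizable supports [4, 10].

Evans [3] proved that a structure has no inequality constraints if and only if it is equivalent to a latent-free DAG. Henson, Lal and Pusey [2, Theorem 26] gave a sufficient graphical condition for this. The *HLP conjecture* says that their condition is also necessary. Khanna, Ansanelli, Pusey and Wolfe [10] supported it with a search over structures with four visible variables. Ansanelli, Wolfe and Spekkens [4, Conjecture 1] conjectured that a structure with inequality constraints always has some for binary variables.

### New results

Call a set of vertices *stable* if no directed edge joins two of its members.

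**Theorem A (saturation).** Let $a,b$ be distinct vertices of $G$ without visible parents. Let $d\ge1$ and $n\ge 400^2(2d+1)^2$ be integers. Suppose that:

1. every other vertex is a child of $a$ or of $b$;
2. $V\setminus\{a\}$ and $V\setminus\{b\}$ are faces;
3. there are faces $F_1,\dots,F_n$ such that each stable set is contained in all but at most $d$ of them.

Then $G$ is saturated.

**Theorem B.** The HLP conjecture is false. There is an explicit saturated structure whose saturation cannot be derived from the HLP transformations, even together with facet merging.

**Theorem C (hardness).** Given a structure $G$ in which every two vertices share a latent, it is NP-hard to distinguish between these cases:

- $G$ fails to realize some distribution of binary variables, and $G$ has a quantum–classical gap.
- $G$ is saturated.

**Corollary.** The following problems are coNP-hard:

1. saturation, observational equivalence and observational dominance, either over all finite alphabets or over binary ones;
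2. whether a structure is equivalent to a latent-free DAG, that is, has no inequality constraints;
3. whether a structure has no quantum–classical gap.

Since mDAGs are a special case of smDGs, the first item also holds with selection bias. Unless P = NP, observational equivalence has no polynomial-time criterion. Unless NP = coNP, it has no sound and complete system of efficiently checkable rules with derivations of polynomial size.

**Theorem D.** Some structure with four visible vertices has inequality constraints but realizes every distribution of binary variables. Some structure with six visible vertices has inequality constraints but realizes every nonempty support, on all finite alphabets.

### Conventions

A *world* is a joint value of the visible variables. A vertex *knows* a random variable if that variable is a function of the latents it sees. A latent can have many independent components, so we may store independent random data in any faces we choose.

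In impossibility proofs we absorb private noise into latents. We also assume that the latents are finite and that all their values have positive probability. This loses nothing: the observed law is an average over each latent, so Carathéodory's theorem applies to one latent at a time [11]. Almost sure identities then hold for all latent values.

## 2. Proof of Theorem A

Fix a distribution $P$. We will write it as a mixture of at most nine distributions that are easy to realize. There may be no latent common to all vertices, so we cannot simply announce which component to use. Instead, we choose the component with a clock that every vertex can read approximately. When the reading is near a boundary, only a stable set of vertices needs to agree on the choice. The other vertices learn what they need from their parents.

### 2.1 The clock

Put $\delta=1/400$. The next lemma plays the role that approximate agreement plays in distributed computing [12].

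**Lemma 1.** There are random variables $U_I$, one for each stable set $I$, such that each $U_I$ is uniform on $(0,1)$, every member of $I$ knows $U_I$, and $|U_I-U_J|\le\delta$ always.

*Proof.* Store a fair bit $\theta_i$ in $F_i$. For each stable $I$, store a uniform variable $\eta_I\in(0,1)$ in a face containing $I$; one exists because $n>d$. Put
$$\Theta=\sum_i\theta_i,\qquad \Theta_I=\sum_{i:\,I\subseteq F_i}\theta_i .$$
When $\Theta_I=s$, define
$$U_I=\Pr(\Theta_I<s)+\eta_I\Pr(\Theta_I=s).$$
This variable is uniform and is known to every member of $I$.

Let $\Phi$ be the distribution function of $\Theta$. Since $\Theta-d\le\Theta_I\le\Theta$, we have
$$\Phi(\Theta-d-1)\le U_I\le\Phi(\Theta+d)$$
for every $I$. Each value of $\Theta$ has probability at most $n^{-1/2}$. This interval therefore has length at most $(2d+1)/\sqrt n\le\delta$. ∎

### 2.2 Menus

Call $x_a$ the *row* of a world $x$, and $x_b$ its *column*.

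An *$a$-menu* consists of:

- a fixed nonempty set $R$ of rows;
- a random family of worlds $(Y^\alpha)_{\alpha\in R}$, called *entries*, such that $Y^\alpha$ has row $\alpha$ and the entries have pairwise distinct columns;
- a random *index* $K\in R$, independent of the entries.

Its *output* is $Y^K$. A *$b$-menu* is defined by exchanging rows and columns. A menu with weight $w>0$ *represents* $w$ times the law of its output. Several weighted menus represent the sum of their measures. In particular, a nonzero measure supported in one row is represented by an $a$-menu with a single entry.

**Lemma 2.** Every finite measure $\mu$ on worlds is represented by at most two weighted menus, all of whose entries lie in the support of $\mu$.

The optimization below is the one behind entropy splitting for antiblocking pairs [13].

*Proof.* The zero measure needs no menus, so assume that $\mu$ has total mass one. Let $q(\alpha,\beta)$ be its marginal on rows and columns. Maximize
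$$\sum_{q(\alpha,\beta)>0}q(\alpha,\beta)\log(s_\alpha+t_\beta)$$
over nonnegative $s,t$ with $\sum_\alpha s_\alpha+\sum_\beta t_\beta=1$. The maximum is finite and attained. At a maximizer put
$$y(\alpha,\beta)=\frac{q(\alpha,\beta)}{s_\alpha+t_\beta},$$
with $y=0$ wherever $q=0$.

The partial derivatives of the objective are the row and column sums of $y$. By optimality they are all at most some number $\kappa$, with equality at each positive coordinate of $(s,t)$. Multiplying by the coordinates and summing gives $\kappa=\sum q=1$.

Thus $y$ is a fractional matching between rows and columns. The bipartite matching polytope is integral (Birkhoff–von Neumann). Hence there is a random matching $M$ that contains each pair $(\alpha,\beta)$ with probability $y(\alpha,\beta)$. Every row with $s_\alpha>0$ and every column with $t_\beta>0$ is matched with probability one.

For each row with $s_\alpha>0$, draw $Y^\alpha$ from $\mu(\cdot\mid\alpha,M(\alpha))$. Give this $a$-menu weight $\sum s_\alpha$ and index law proportional to $s$. It represents the measure
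$$x\mapsto s_{x_a}\,y(x_a,x_b)\,\mu(x\mid x_a,x_b).$$
Build a $b$-menu from $t$ in the same way, and omit a menu if its weight is zero. The two measures sum to $\mu$. ∎

A menu *uses* a row or column if one of its entries lies there with positive probability. Two menus are *compatible* if one of the following holds.

- **(M1)** They use no common row and no common column.
- **(M2)** Each has a single entry, and one of three things is true: both are $a$-menus with the same row; both are $b$-menus with the same column; or together they use just one row and one column.

**Lemma 3.** The distribution $P$ is represented by weighted menus, called *hubs* and *leaves*, with these properties:

- There are two or three hubs. They are pairwise compatible, and each has weight at least $1/50$.
- Each leaf is assigned to a hub with which it is compatible. Each hub has at most two leaves.

*Proof.* Let $q$ be the marginal of $P$ on rows and columns. We use a simple balancing fact. If items are placed one at a time in the currently lightest of several classes, then the class masses differ by at most the largest item mass.

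*Case 1: some $q(\alpha,\beta)\ge1/25$.* Split the restriction of $P$ to this cell into two equal measures. Represent one by a single-entry $a$-menu $H_1$ and the other by a single-entry $b$-menu $H_2$. These are the hubs.

The rest of row $\alpha$ gives a single-entry $a$-menu, which we assign to $H_1$. The rest of column $\beta$ gives a single-entry $b$-menu, which we assign to $H_2$. The compatibilities needed so far hold by (M2). Lemma 2 represents the remaining measure by at most two menus that avoid row $\alpha$ and column $\beta$. Assign at most one to each hub, using (M1).

*Case 2: all cells have mass below $1/25$, but some row or column has mass at least $2/25$.* By symmetry, suppose it is the row $\alpha$. By balancing, partition the columns into $C_1,C_2$ with $q(\{\alpha\}\times C_i)\ge1/50$. Let $H_i$ be the single-entry $a$-menu representing $P$ on $\{\alpha\}\times C_i$. These hubs satisfy (M2).

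Apply Lemma 2 to $P$ on the worlds with row different from $\alpha$ and column in $C_{3-i}$. Assign the resulting menus to $H_i$, using (M1).

*Case 3: all rows and columns have mass below $2/25$.* By balancing, partition the rows into $R_1,R_2,R_3$, each of mass at least $(1-4/25)/3=7/25$.

Let $i=1,2,3$ take turns choosing a remaining column $\beta$ that maximizes $q(R_i\times\{\beta\})$. Let $C_i$ be the set of columns chosen by $i$. Each choice of $i$ is worth at least as much to $i$ as either of the next two choices. At most two choices precede its first. Hence
$$q(R_i\times C_i)\ge\tfrac13\left(\tfrac7{25}-\tfrac4{25}\right)=\tfrac1{25}.$$
Apply Lemma 2 to $P$ on $R_i\times C_i$, and let $H_i$ be the heaviest resulting menu. These three hubs have weight at least $1/50$ and pairwise satisfy (M1).

Subtract their measures from $P$. For every world there is an $i$ such that its row is outside $R_i$ and its column is outside $C_i$. Split the remainder into three measures accordingly. Apply Lemma 2 to the $i$th measure and assign its menus to $H_i$, using (M1). ∎

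### 2.3 A random world with law $P$

Sample each menu from Lemma 3 once, independently of the other menus and of the clock. Store the entries of $a$-menus in the face $V\setminus\{a\}$, and the entries of $b$-menus in $V\setminus\{b\}$. Store all indices in $\{a,b\}$, which is stable and hence a face. Write $Z^m$ for the output of menu $m$. Then:

- **(K1)** Every vertex other than $a,b$ knows all entries of all menus.
- **(K2)** Each of $a,b$ knows its own coordinate of every $Z^m$. For an $a$-menu, the coordinate of $a$ is the index, while $b$ knows both the index and the entries. The case of a $b$-menu is symmetric.
- **(K3)** For a pair satisfying (M2), each vertex either knows both entries or has the same nonrandom coordinate in both.

Assign a stable set $I(m,m')$ to each unordered compatible pair. Under (M1), put $I(m,m')=\{a,b\}$. Under (M2), let $\Delta$ be the set of vertices at which the two entries differ, and put
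$$I(m,m')=\{v\in\Delta: v\text{ has no parent in }\Delta\}.$$
This set depends on the sampled entries but not on the clock.

Next, partition $(0,1]$ into intervals labelled by menus. For a hub $H$ with leaves $L,L'$, lay down consecutive intervals labelled
$$H,\ L,\ H,\ L',\ H.$$
A leaf interval has length equal to the weight of the leaf. Each $H$ interval has length one third of the weight of $H$. Omit missing leaves, merge adjacent intervals with equal labels, and concatenate the blocks of the different hubs.

Write the intervals as $(t_r,t_{r+1}]$, with labels $m_r$, where $0=t_0<\dots<t_{h+1}=1$. Every hub interval has length at least $1/150>2\delta$. Every leaf interval lies between two intervals of its own hub. Therefore:

$(*)$ An interval of length $2\delta$ meets at most two distinct labels. If it meets two, they are compatible.

For $1\le r\le h$, put $I_r=I(m_{r-1},m_r)$ and $A_r=\{U_{I_r}>t_r\}$. These events are nested, with $A_{r+1}\subseteq A_r$. Indeed, if $m_r$ is a hub, then $t_{r+1}-t_r>\delta$ and Lemma 1 applies. If $m_r$ is a leaf, then $I_r=I_{r+1}$.

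Let $\nu$ be the number of events $A_r$ that occur. Conditionally on all entries and indices, the sets $I_r$ are fixed, so $A_r$ has probability $1-t_r$. Thus $\nu=r$ has conditional probability $t_{r+1}-t_r$. It follows that $m_\nu$ is independent of the menu samples and equals each menu with probability equal to its weight. Consequently
$$Z=Z^{m_\nu}$$
has law exactly $P$.

### 2.4 Each vertex can compute its coordinate

Vertex $v$ knows the interval $W_v=[U_{\{v\}}-\delta,\,U_{\{v\}}+\delta]$, and this interval contains every $U_I$. If $W_v$ meets one label, put $J=\{v\}$. Otherwise, by $(*)$, it meets two compatible labels $m,m'$, and we put $J=I(m,m')$.

**Claim.** The menu $m_\nu$ is the label of the interval containing $U_J$.

It suffices to show, for each $r$, that $U_{I_r}>t_r$ holds exactly when $U_J>t_r$. If this failed, $W_v$ would contain a point at most $t_r$ and a point above $t_r$. It would then meet both $m_{r-1}$ and $m_r$. This gives $J=I_r$, a contradiction, and proves the claim.

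We now define the response functions in topological order. Assume that every parent $u$ of $v$ outputs $Z_u$.

*Suppose $W_v$ meets one label, or two labels satisfying (M1).* If $v\in\{a,b\}$, then $v\in J$. So $v$ knows $m_\nu$ by the claim, and knows $Z_v$ by (K2).

Any other vertex $v$ knows all entries of these one or two menus, by (K1). The entries have pairwise distinct rows and pairwise distinct columns, and $Z$ is one of them. Since $v$ is a child of $a$ or $b$, it receives the row or the column of $Z$. This identifies $Z$.

*Suppose $W_v$ meets two labels satisfying (M2).* Then $Z$ is one of their two entries. By (K3), we may assume that $v$ knows both entries, and hence knows $\Delta$ and $J$.

- If $v\notin\Delta$, it outputs the common coordinate of the two entries.
- If $v\in\Delta\setminus J$, it has a parent in $\Delta$, whose output identifies $Z$.
- If $v\in J$, it knows $U_J$, which identifies $Z$ by the claim.

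In every case $v$ can output $Z_v$. So $G$ realizes $P$, and Theorem A follows. ∎

## 3. Proof of Theorem B

Let $G_n$ have vertices $a=a_0,a_1,\dots,a_n$ and $b=b_0,b_1,\dots,b_n$. Its edges are $a_i\to a_j$ and $b_i\to b_j$ for all $i<j$. Its latents are seen by the sets
$$V\setminus\{a\},\qquad V\setminus\{b\},\qquad F_i=V\setminus\{a_i,b_i\}\quad(1\le i\le n).$$
A stable set contains at most one $a_i$ and at most one $b_j$, so it lies in all but at most two of the $F_i$. By Theorem A with $d=2$, the structure $G_n$ is saturated for $n\ge4\cdot10^6$.

We show that the known rules cannot prove this. Write $\mathrm{pa}$ and $\mathrm{ch}$ for visible parents and children, and consider three moves.

- **(R1)** Delete edges, or pass to a smaller family of faces.
- **(R2)** Add an edge $x\to y$ that creates no cycle, provided that $F\cup\{y\}$ is a face for every face $F$ containing $x$.
- **(R3)** Let $C,D$ be disjoint, with $D$ a face. Suppose that $C\cup\mathrm{pa}(C)\subseteq\mathrm{pa}(y)$ for all $y\in D$, and that every face meeting $C$ lies in $C\cup D$. For any chosen faces $F\subseteq C$, make $F\cup D$ a face.

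Move (R1) is structural dominance. Move (R2) is the edge-adding rule with its condition on visible parents dropped, which only makes it more permissive. Move (R3) covers the facet-merging rules [1, 4]. The reverses of (R2) and (R3) are instances of (R1).

Call a structure *peelable* if every nonempty $W\subseteq V$ contains a vertex $v$ such that $W\setminus\mathrm{ch}(v)$ is a face. Informally, $v$ can be generated first and made available to all of $W$.

**Lemma 4.** If a move takes $G$ to a peelable structure $G'$, then $G$ is peelable.

*Proof.* This is immediate for (R1). For (R2), the same vertex $v$ works for $W$. The set $W\setminus\mathrm{ch}(v)$ differs between the two structures only if $v=x$, and adjoining $y$ to a face containing $x$ gives a face.

For (R3), a face of $G'$ that avoids $C$ or avoids $D$ is a face of $G$. So we may assume that $W$ meets $C$. Apply peelability of $G'$ to $W\setminus D$. This gives $v\in W\setminus D$ such that $K=(W\setminus D)\setminus\mathrm{ch}(v)$ is a face of $G$.

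If $v\notin C\cup\mathrm{pa}(C)$, then $K$ contains both $v$ and $W\cap C$. It would meet $C$ without lying in $C\cup D$, which is excluded. Hence $v\in C\cup\mathrm{pa}(C)$, so $D\subseteq\mathrm{ch}(v)$ and $W\setminus\mathrm{ch}(v)=K$. ∎

A complete DAG is peelable: take the first vertex of $W$. The structure $G_n$ is not. Indeed, $V\setminus\mathrm{ch}(a_i)$ contains $\{a,b,b_1,\dots,b_n\}$, which is not a face, and the case of $b_i$ is symmetric. So no sequence of moves takes $G_n$ to a complete DAG.

The original HLP criterion is stated for DAGs with explicit latent nodes, which may have parents. It allows four transformations:

1. Delete an edge.
2. Delete an isolated latent.
3. Add $X\to Y$ when there is already a directed path from $X$ to $Y$ whose intermediate nodes are latent.
4. Add $X\to Y$ when every parent of $X$ is a parent of $Y$, and $X$ has a latent parent.

The criterion holds if these transformations lead to a latent-free DAG with no additional conditional independences among the visible variables. For $G_n$, that DAG would have to be complete.

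On the latent projection, transformations 1 and 2 act as (R1), and transformation 3 has no effect. Consider transformation 4.

If $X$ is latent, the projection is unchanged. A path through the new edge that starts before $X$ can bypass $X$. Every visible vertex reached from $X$ through latents is also reached in this way from a latent parent of $X$.

If $X$ is visible, the faces are unchanged, and the new projected edges have the form $X\to y$. Every latent that reaches $X$ through latents also reaches $y$ through latents, and there is at least one such latent. So these edges are added by (R2).

Thus $G_n$ is equivalent to a complete DAG for $n\ge4\cdot10^6$, but it fails the HLP criterion, even with facet merging allowed. ∎

## 4. Proof of Theorem C

### 4.1 An obstruction

Let $S_n$ have the same vertices and latents as $G_n$, but only the edges $a\to a_i$ and $b\to b_i$ for $1\le i\le n$.

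**Lemma 5.** For every $n\ge1$, the structure $S_n$ fails to realize some binary distribution and has a quantum–classical gap.

*Proof.* In a classical realization, write $\xi$ for the latent of $V\setminus\{b\}$, $\zeta$ for that of $V\setminus\{a\}$, and $\theta_i$ for that of $F_i$. Then $X_a$ is a function of $(\theta,\xi)$, and $X_b$ is a function of $(\theta,\zeta)$. Since $a_i$ and $b_i$ do not see $\theta_i$, we have:

$(\dagger)$ Suppose that only $\theta_i$ is changed. If $X_a$ is unchanged, so is $X_{a_i}$. If $X_b$ is unchanged, so is $X_{b_i}$.

**The binary distribution.** Let $(X_a,X_b)$ be uniform on $\{00,01,10\}$, and let $X_{a_i}=X_b$ and $X_{b_i}=X_a$ for all $i\ge1$. Suppose this is realized.

By $(\dagger)$, changing one $\theta_i$ changes both of $X_a,X_b$ or neither. Starting from $00$ it changes neither, because $11$ is impossible. So the event $X_a=X_b=0$ does not depend on $\theta$. For fixed $\theta$, this event is the nonempty product
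$$\{\xi:X_a=0\}\times\{\zeta:X_b=0\}.$$
Hence neither factor depends on $\theta$. This makes $X_a$ and $X_b$ independent, a contradiction.

**The quantum distribution.** We embed a Bell test by having other vertices report its settings, following an idea of Fritz [14]. Here the test is run only rarely.

Fix a small $p>0$. Let $\sigma,\tau\in\{0,1,2\}$ be independent, each taking each nonzero value with probability $p$. Store $\sigma$ in $V\setminus\{b\}$ and $\tau$ in $V\setminus\{a\}$. Let $F_1$ give $a$ and $b$ a maximally entangled pair of qubits.

If $\sigma=0$, vertex $a$ outputs $0$. Otherwise it outputs $(\sigma,o_a)$, where $o_a=\pm1$ is the outcome of its CHSH measurement with setting $\sigma$. Vertex $b$ does the same with $\tau$. For $i\ge1$, each $a_i$ outputs $\tau$ and each $b_i$ outputs $\sigma$. With the standard measurements, the correlations $c_{jk}=\mathbb E[o_ao_b\mid\sigma=j,\tau=k]$ satisfy
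$$c_{11}+c_{12}+c_{21}-c_{22}=2\sqrt2 .$$
In a local hidden variable model this expression is at most $2$ [15].

Suppose this distribution has a classical realization. Read $\sigma=\sigma(\theta,\xi)$ from $X_a$ and $\tau=\tau(\theta,\zeta)$ from $X_b$. Let $\psi(\theta)$ be the pair of functions $(\sigma(\theta,\cdot),\tau(\theta,\cdot))$.

Call $\theta$ *quiet* if $\Pr(\sigma\ne0\mid\theta)<1/2$ and $\Pr(\tau\ne0\mid\theta)<1/2$. Call it *loud* if $\Pr(\sigma\ne0,\tau\ne0\mid\theta)\ge1/4$. Markov's inequality gives
$$\Pr(\text{not quiet})\le8p,\qquad\Pr(\text{loud})\le16p^2.$$

Suppose that $\theta$ is quiet, that $\theta'$ is not loud, and that they differ in one coordinate. We claim that $\psi(\theta')=\psi(\theta)$, so that $\theta'$ is quiet too.

At $\theta$, the pairs $(\xi,\zeta)$ with $\sigma=\tau=0$ have probability greater than $1/4$. Since $\theta'$ is not loud, at one such pair $(\xi_0,\zeta_0)$ at least one setting is also zero at $\theta'$. By $(\dagger)$, both are. Thus $X_a=0$ at both $(\theta,\xi_0)$ and $(\theta',\xi_0)$. Applying $(\dagger)$ at $(\xi_0,\zeta)$ gives $\tau(\theta,\zeta)=\tau(\theta',\zeta)$ for every $\zeta$. The symmetric argument handles $\sigma$, which proves the claim.

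Now draw independent copies $\theta,\theta'$, and change $\theta$ into $\theta'$ one coordinate at a time. Each intermediate point has the law of $\theta$. The claim and a union bound give
$$\Pr\big(\theta\text{ is quiet and }\psi(\theta')\ne\psi(\theta)\big)\le16np^2.$$
For $p\le1/16$, quiet points have probability at least $1/2$. So there is a fixed pair $\psi^*=(\sigma^*,\tau^*)$ with
$$\Pr(\psi(\theta)\ne\psi^*)\le\varepsilon:=32np^2.$$

Take $p<1/(32n)$. For $j,k\in\{1,2\}$ define
$$E_{jk}=\{\psi(\theta)=\psi^*,\ \sigma^*(\xi)=j,\ \tau^*(\zeta)=k\}.$$
This event lies in $\{\sigma=j,\tau=k\}$, which has probability $p^2$. Its own probability is at least
$$(1-\varepsilon)(p-\varepsilon)^2=p^2\,(1-O(np)).$$

Conditionally on $E_{jk}$, the variables $\theta,\xi,\zeta$ are independent. The law of $\theta$ does not depend on $j,k$, that of $\xi$ depends only on $j$, and that of $\zeta$ depends only on $k$. These conditional laws therefore form a local hidden variable model for $(o_a,o_b)$. It follows that
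$$c_{11}+c_{12}+c_{21}-c_{22}\le2+O(np),$$
with an absolute implied constant. For small enough $p$ this is a contradiction. ∎

### 4.2 The reduction

We use the gap form of the theorem of Håstad [16], as derandomized by Zuckerman [17]:

> For every $\epsilon>0$, it is NP-hard to distinguish $N$-vertex graphs with an independent set of size at least $N^{1-\epsilon}$ from those with none larger than $N^\epsilon$.

Take $\epsilon=1/4$. Given a graph $\Gamma$ on $\{1,\dots,N\}$, put $n=\lceil N^{3/4}\rceil$ and construct $G$ as follows.

- The vertices are $a$, $b$, and $a_{i,u},b_{i,u}$ for $1\le i\le n$ and $1\le u\le N$.
- Include all edges $a\to a_{i,u}$ and $b\to b_{i,u}$.
- Join distinct vertices $a_{i,u},a_{j,w}$ whenever $u=w$ or $uw$ is an edge of $\Gamma$. Orient these edges lexicographically. Do the same for the vertices $b_{i,u}$.
- The latents are seen by $V\setminus\{a\}$, $V\setminus\{b\}$, and $F_i=V\setminus\{a_{i,u},b_{i,u}:1\le u\le N\}$ for $1\le i\le n$.

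The construction takes polynomial time. Every two vertices share a latent, since $\{a,b\}\subseteq F_1$ and any other pair omits $a$ or $b$.

*Suppose $\Gamma$ has no independent set larger than $N^{1/4}$.* In a stable set, the vertices $a_{i,u}$ have distinct second indices, and these indices are independent in $\Gamma$. The same holds for the vertices $b_{i,u}$. Each such vertex is missing from exactly one $F_i$. So every stable set lies in all but at most $d=2\lfloor N^{1/4}\rfloor$ of the $F_i$. For all large $N$ we have $n\ge400^2(2d+1)^2$, and $G$ is saturated by Theorem A.

*Suppose $\Gamma$ has an independent set $\{u_1,\dots,u_n\}$ of size $n$.* The structure induced on $a,b$ and the vertices $a_{i,u_i},b_{i,u_i}$ is $S_n$. Extend the two distributions of Lemma 5 by making all other variables constant. A classical realization in $G$ would give one in $S_n$, by substituting these constants into the response functions. The quantum realization in $S_n$ extends to $G$. So $G$ fails to realize a binary distribution and has a quantum–classical gap.

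The finitely many graphs with small $N$ can be decided directly and mapped to $S_1$ or $G_{4\cdot10^6}$. This proves Theorem C. ∎

*Proof of the Corollary.* A structure is saturated exactly when it is equivalent to, or dominates, a complete DAG. The same holds over binary alphabets. This gives item 1.

In our instances, any two vertices can output a common fair bit while all others are constant. So a latent-free DAG equivalent to such an instance must be complete. This gives item 2.

A saturated structure has no quantum–classical gap, which gives item 3. ∎

## 5. Proof of Theorem D

For $k\ge2$, let $B_k$ have vertices $r,t,\ell_1,\dots,\ell_k$. Its edges are $r\to t$, all $t\to\ell_i$, and $\ell_i\to\ell_j$ for $i<j$. A latent $\lambda$ is seen by $V\setminus\{r\}$. For each $i$, a latent $\theta_i$ is seen by $V\setminus\{t,\ell_i\}$. The two structures in Theorem D are $B_2$ and $B_4$.

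### 5.1 $B_k$ has inequality constraints

Let $X_r$ be uniform on $M$ values, and let $X_t$ be independent and uniform on $\{1,\dots,k\}$. Let $X_{\ell_i}$ equal $X_r$ if $X_t=i$, and a blank symbol otherwise.

In a realization, $X_r$ is a function of $\theta$, and $X_t$ is a function of $(X_r,\lambda)$. Let $g_i(\lambda,\theta_{-i})$ be the response of $\ell_i$ when $X_t=i$ and all earlier $\ell_j$ are blank. For each $\theta$, the event $X_t=i$ has probability $1/k$ over $\lambda$, so
$$\Pr_\lambda\big(g_i(\lambda,\theta_{-i})=X_r(\theta)\big)\ge1/k .$$
Thus $X_r$ takes at most $k$ values once $\theta_{-i}$ is fixed. The chain rule for mutual information and the independence of the $\theta_i$ give
$$\log M=\sum_i I(X_r;\theta_i\mid\theta_{<i})\le\sum_i I(X_r;\theta_i\mid\theta_{-i})\le k\log k .$$
Taking $M>k^k$ shows that $B_k$ is not saturated.

Any two vertices are joined by an edge or share a latent, so they can output a common fair bit while all others are constant. An equivalent latent-free DAG would therefore be complete, and hence saturated. So there is no such DAG, and $B_k$ has inequality constraints by Evans's theorem [3].

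### 5.2 $B_k$ realizes every distribution in which $X_r$ is binary

Let $P$ be such a distribution, and define its conditionals on null events arbitrarily. Choose a coupling $(T_0,T_1)$ of the laws of $X_t$ given $X_r=0$ and given $X_r=1$ that minimizes $\Pr(T_0=T_1)$. At most one diagonal cell $(\tau^*,\tau^*)$ has positive mass. Otherwise we could move mass from two cells $(\tau,\tau),(\tau',\tau')$ to $(\tau,\tau'),(\tau',\tau)$.

For a vector $l$ of values of $\ell_1,\dots,\ell_k$, put
$$Q(\rho,l)=P(\rho)\,P(l\mid X_r=\rho,\,X_t=\tau^*).$$
Independently for each $i$, draw a response table for $\ell_i$ whose entry at $l_{<i}$ has law $Q(l_i\mid l_{<i})$. Store it in some $\theta_j$ with $j\ne i$. Applying the tables in order produces a vector $L$ with law $Q(l)$. Vertex $r$ knows $L$ and draws its output from $Q(\rho\mid L)$. Then $(X_r,L)$ has law $Q$.

Store $(T_0,T_1)$ in $\lambda$, together with samples $L^\rho$ from $P(l\mid\rho,T_\rho)$ for $\rho=0,1$. Vertex $t$ outputs $T_{X_r}$.

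If $T_0=T_1$, the vertices $\ell_i$ use their tables and output $L$. Otherwise they recover $X_r$ from $X_t$ and output $L^{X_r}$. In both cases, given $X_r=\rho$ and $(T_0,T_1)$, their output has law $P(l\mid\rho,T_\rho)$. This realizes $P$.

### 5.3 $B_4$ realizes every support

Let $\Sigma$ be a nonempty set of worlds. Fix $z\in\Sigma$, and put $\rho_0=z_r$ and $\tau_0=z_t$. Make the following choices.

- For each $\tau$ such that $(\rho_0,\tau)$ occurs as an $(r,t)$-value in $\Sigma$, fix a world $z^\tau\in\Sigma$ with that value. Take $z^{\tau_0}=z$.
- For each $\rho\ne\rho_0$ that occurs, choose $\tau(\rho)$ such that $(\rho,\tau(\rho))$ occurs. Take $\tau(\rho)=\tau_0$ whenever possible.

Let $\Sigma_0$ consist of the $x\in\Sigma$ with $x_r=\rho_0$ or $x_t=\tau(x_r)$. For $x\in\Sigma_0$, let $j(x)$ be the first $j$ such that $x$ and $z^{x_t}$ differ at $\ell_j$. If $z^{x_t}$ is undefined or there is no such $j$, put $j(x)=1$.

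Let $\lambda$ be uniform on $\Sigma$, and let each $\theta_i$ be uniform on $\Sigma_0$. Call $x\in\Sigma_0$ *marked* if $\theta_i=x$ for all three indices $i\ne j(x)$. At most one world is marked.

Put $D(\lambda)=z^{\lambda_t}$ if $\lambda_r=\rho_0$, and $D(\lambda)=z$ otherwise. For $x\in\Sigma_0$ put
$$D(\lambda,x)=\begin{cases}D(\lambda)&\text{if }x_r=\rho_0\text{ and }\lambda\ne x,\\ \lambda&\text{if }\lambda\notin\Sigma_0\text{ and }\lambda_r=x_r,\\ x&\text{otherwise.}\end{cases}$$
Let $Z=D(\lambda,x)$ if $x$ is marked, and $Z=D(\lambda)$ if no world is marked.

Always $Z\in\Sigma$. A world $x\in\Sigma_0$ occurs when $\lambda=x$ and $x$ is marked. Any other $x\in\Sigma$ occurs when $\lambda=x$ and a world with the same $r$-value is marked. So $Z$ has support exactly $\Sigma$.

The coordinate $Z_r$ equals $x_r$ if $x$ is marked, and $\rho_0$ if no world is marked. So $r$ can compute it. The coordinate $Z_t$ is a function of $(Z_r,\lambda)$: it is $D(\lambda)_t$ if $Z_r=\rho_0$; it is $\lambda_t$ if $\lambda\notin\Sigma_0$ and $\lambda_r=Z_r$; and otherwise it is $\tau(Z_r)$. So $t$ can compute it.

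Vertex $\ell_i$ sees three of the $\theta_j$, and a marked world must appear in at least two of them. So there is at most one candidate $x$. If there is none, $Z=D(\lambda)$. Otherwise $\ell_i$ knows that $Z$ is $D(\lambda)$ or $D(\lambda,x)$.

If these two worlds agree at $\ell_i$, or differ at one of its parents, then $\ell_i$ can compute its output. In the remaining case they have the same $t$-value, and their $\ell$-coordinates first differ at $\ell_i$. This excludes the first line of the definition of $D(\lambda,x)$. It also excludes the second, where $D(\lambda)=z$ and $\lambda_t\ne\tau_0$. So the two worlds are $z^{x_t}$ and $x$, and $i=j(x)$. Then $\ell_i$ sees whether $x$ is marked, and again it can compute its output. ∎

## 6. What remains open

The constant in Theorem A is not optimized. The structure $G_1=S_1$ is not saturated, and we do not know the least $n$ for which $G_n$ is. Theorems B and C use latents with many children, so they do not settle the case in which every latent has only two. Finally, Theorem C is a lower bound, and we do not know whether observational equivalence over all finite alphabets is decidable.

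## References

1. R. J. Evans. Graphs for margins of Bayesian networks. *Scand. J. Statist.* 43 (2016).
2. J. Henson, R. Lal, M. F. Pusey. Theory-independent limits on correlations from generalized Bayesian networks. *New J. Phys.* 16 (2014).
3. R. J. Evans. Latent-free equivalent mDAGs. *Algebraic Statistics* 14 (2023). arXiv:2209.06534.
4. M. M. Ansanelli, E. Wolfe, R. W. Spekkens. The observational partial order of causal structures with latent variables. *J. Causal Inference* 14 (2026). arXiv:2502.07891.
5. R. Carey, M. M. Ansanelli, E. Wolfe, R. J. Evans. Distinguishability of causal structures under latent confounding and selection. arXiv:2509.20433.
6. T. Verma, J. Pearl. Equivalence and synthesis of causal models. *UAI* (1990).
7. D. M. Chickering. A transformational characterization of equivalent Bayesian network structures. *UAI* (1995).
8. R. A. Ali, T. S. Richardson, P. Spirtes. Markov equivalence for ancestral graphs. *Ann. Statist.* 37 (2009).
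9. M. M. Ansanelli, E. Wolfe, R. W. Spekkens. Everything that can be learned about a causal structure with latent variables by observational and interventional probing schemes. arXiv:2407.01686.
10. S. Khanna, M. M. Ansanelli, M. F. Pusey, E. Wolfe. Classifying causal structures: ascertaining when classical correlations are constrained by inequalities. *Phys. Rev. Research* 6 (2024). arXiv:2308.02380.
11. D. Rosset, N. Gisin, E. Wolfe. Universal bound on the cardinality of local hidden variables in networks. *Quantum Inf. Comput.* 18 (2018).
12. D. Dolev, N. Lynch, S. Pinter, E. Stark, W. Weihl. Reaching approximate agreement in the presence of faults. *J. ACM* 33 (1986).
13. I. Csiszár, J. Körner, L. Lovász, K. Marton, G. Simonyi. Entropy splitting for antiblocking corners and perfect graphs. *Combinatorica* 10 (1990).
14. T. Fritz. Beyond Bell's theorem: correlation scenarios. *New J. Phys.* 14 (2012).
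15. J. Clauser, M. Horne, A. Shimony, R. Holt. Proposed experiment to test local hidden-variable theories. *Phys. Rev. Lett.* 23 (1969).
16. J. Håstad. Clique is hard to approximate within $n^{1-\epsilon}$. *Acta Math.* 182 (1999).
17. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007).
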